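# Complexity of Rectangular Billiards in Resonant Directions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Baryshnikov's formula counts the words of length $n$ in the billiard in the $(s+1)$-dimensional cube when the inverse velocities are rationally independent. We treat arbitrary directions. For each direction we find exactly the lengths $n$ at which the formula holds, and the order of growth of its error. If the shortest integer relation between the inverse velocities has $g\ge4$ terms, the error is asymptotic to an explicit positive constant times $n^{s+3-g}$. If $g=s+1\ge 3$, we compute the complexity exactly for every $n$. In particular, independence of every three inverse velocities does not imply the formula. In the independent case we construct a bijection between words and partial matchings, which explains the symmetry of the formula in $n$ and $s$.

## 0. Introduction

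Let a point move with elastic reflections in the unit cube of $\mathbb R^{s+1}$, $s\ge1$, and let $v_0,\dots,v_s>0$ be the absolute values of the components of its velocity. At each collision with a face orthogonal to the $j$-th axis we record the letter $j\in\mathcal A=\{0,\dots,s\}$. Trajectories that hit two faces at once are discarded.

Following [Ba], we put $a_j=1/v_j$. The set $\mathcal T_n(a)$ of words of length $n\ge1$ occurring in trajectories with these inverse velocities is the *thesaurus*, and $p_a(n)$ is its size. If the $v_j$ are independent over $\mathbb Q$, the direction is *minimal*, and $p_a$ is the complexity of each individual trajectory.

The cases $s=1$ and $s=2$ were studied in [MH] and [AMST]. Baryshnikov [Ba] proved that $p_a(n)$ equals
$$P(s,n)=\sum_{k=0}^{\min(s,n)}k!\binom sk\binom nk$$
whenever the $a_j$ are independent over $\mathbb Q$. He also asked for a construction that proves the symmetry of this number in $s$ and $n$ directly.

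Less is known when the $a_j$ are dependent. Julien [J] showed that the complexity has order $n^s$ in every minimal direction. For $s=2$, Bédaride [Be1, Be2] showed that a relation between the $a_j$ lowers the leading coefficient, and computed that coefficient. In [Be3] he derived the formula in all dimensions by another method. As we recall it, the hypothesis there is that the direction is minimal and that every *three* of the $a_j$ are independent. We quote this from memory, and no proof below depends on it. We shall see that this hypothesis gives $p_a(n)\sim n^s$, but for $s\geq3$ does not give the exact formula.

Our method is to attach to each word the least point of its polyhedron of trajectories. For independent $a_j$ this point solves a monotone fixed point equation, and the equations are indexed by partial matchings. For dependent $a_j$ we count the polyhedra that collapse. Each collapse is caused by a closed chain of simultaneous collisions.

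A *resonance* is a nonzero $m\in\mathbb Z^{s+1}$ with $m\cdot a=0$. If resonances exist, $g$ denotes the least size of the support of one. A *loop* $L$ is a cyclic sequence of distinct letters $j_1,\dots,j_c$, $c\ge2$, with times $t_1,\dots,t_c=t_0$, such that each $t_r-t_{r-1}$ is a nonzero integer multiple of $a_{j_r}$. Loops are taken up to translation of time, cyclic shift and reversal. Thus a loop is given by a resonance and a cyclic order on its support.

Put $t^-=\min t_r$, $t^+=\max t_r$ and $D(L)=t^+-t^-$. The *weight* of $L$ is
$$w(L)=2+\sum_{r=1}^c\#\big((t_r+a_{j_r}\mathbb Z)\cap(t^-,t^+)\big)+\sum_{j\notin L}\big(\lceil D(L)/a_j\rceil-1\big).$$
We write $y_+=\max(y,0)$.

**Theorem.** *Let $a_0,\dots,a_s$ be any positive numbers, and put $\Delta_a(n)=P(s,n)-p_a(n)$.*

1. *If there is no resonance, there is an explicit bijection between $\mathcal T_n(a)$ and the partial matchings of $\{1,\dots,s\}$ with $\{1,\dots,n\}$.*
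2. *Always $\Delta_a(n)\ge0$. Equality holds if and only if $n<w(L)$ for every loop $L$.*
3. *If $g=s+1\ge3$, then for every $n$*
$$p_a(n)=P(s,n)-\sum_L\big(n+1-w(L)\big)_+ .$$
4. *Suppose that $g\ge4$, or that $g=3$ and only one triple of the $a_j$ is dependent. Then*
$$\Delta_a(n)=\delta(a)\,n^{s+3-g}+O(n^{s+2-g}),$$
*where $\delta(a)>0$ is given by (4.2). In all other resonant cases $\Delta_a(n)$ has exact order $n^s$.*

## 1. Basic Constructions

After unfolding, the collisions with letter $j$ form an arithmetic progression with difference $a_j$. A *configuration* $x\in\mathbb R^{\mathcal A}$ places the *event* $(j,k)$, $k\in\mathbb Z$, at time $x_j+ka_j$. From now on a *trajectory* is a configuration up to translation of time and renumbering of the events of each letter.

We allow simultaneous events. A pair of them is a *coincidence*, and $x$ is *generic* if it has none. A *listing* enumerates all events by $\mathbb Z$ in weakly increasing order of time. A *window* consists of $n$ consecutive events of a listing.

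Put $\Omega=\sum_j v_j$. An interval of length $D$ contains $\Omega D+O(1)$ events. Implied constants depend only on $a$, except where other fixed data are evident.

Let $q$ be a word of length $n$ containing the letter $j$ exactly $n_j$ times. Number these occurrences $(j,0),\dots,(j,n_j-1)$. This turns $q$ into a sequence of *inner* events $e_1,\dots,e_n$. We call $(j,-1)$ *early* and $(j,n_j)$ *late*. The arcs
$$(j,-1)\to e_1,\qquad e_r\to e_{r+1},\qquad e_n\to(j,n_j)$$
form a tree $\Gamma(q)$, which was introduced in [Ba].

The *slack* of an arc is the time of its head minus the time of its tail. An arc of slack zero is *tight*. Let $C(q,a)$ be the set of $x$ at which all slacks are positive, and $\bar C(q,a)$ the set where all are nonnegative. Generic configurations are dense, so $q\in\mathcal T_n(a)$ if and only if $C(q,a)\neq\emptyset$.

An arc between events of the same letter has positive slack automatically. Delete these arcs and replace each event by its letter. The result is a strongly connected directed multigraph $G(q)$ on $\mathcal A$. Cycles will always be simple, and two parallel edges count as a cycle. The total slack of a directed cycle of $G(q)$ does not depend on $x$, and is an integer linear form in $a$. The next lemma is standard for systems of difference inequalities.

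**Lemma 1.1.** *The set $\bar C(q,a)$ is nonempty if and only if all directed cycles have nonnegative total slack. The set $C(q,a)$ is nonempty if and only if they all have positive total slack.*

*If $\bar C(q,a)$ is nonempty, it has exactly one point with $x_0=0$ at which every letter can be reached from $0$ along a directed path of tight arcs. We call it the least point.*

*Proof.* The conditions are clearly necessary. Write the slack of an arc $i\to j$ as $x_j-x_i-\ell$, and call $\ell$ its length. If no directed cycle has positive length, let $x_j$ be the greatest length of a path from $0$ to $j$. This point lies in $\bar C(q,a)$, and longest paths are tight at it.

At any point of $\bar C(q,a)$ with $x_0=0$, the coordinate $x_j$ is at least the length of every path from $0$ to $j$, with equality for a tight path. This gives uniqueness. For the assertion about $C(q,a)$, increase all lengths by a small constant. ∎

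Let $K(x)$ be the multigraph on $\mathcal A$ whose edges are the coincidences of $x$. Each edge has a time. A cycle is *flat* if all its edges have the same time. We say that $x$ *carries* a loop if each $j_r$ has events at $t_{r-1}$ and $t_r$. The loops carried by $x$ are thus the cycles of $K(x)$ in which consecutive edges have different times. Notice that $w(L)-2$ is the least number of events in $(t^-,t^+)$ among configurations carrying $L$.

**Lemma 1.2.**

1. *A nonflat cycle of $K(x)$ yields a loop carried by $x$, on a subset of its letters and with the same set of times.*
2. *Let $x$ carry a loop $L$ with at least three letters. Suppose two letters of $L$ have a coincidence, at time $t$, that is not an edge of $L$. Then $x$ carries a loop on a proper subset of the letters of $L$, whose times are among $t$ and the times of $L$.*
3. *At a point of $\bar C(q,a)$, no cycle of tight arcs, directed or not, is flat. If there is no resonance, the tight arcs form a forest in $G(q)$.*

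*Proof.* 1. Delete successively each letter whose two edges have the same time. Its two neighbours coincide at that time, so the cycle closes up again.

2. If the two letters are adjacent in $L$, their two coincidences form a loop. Otherwise the new edge cuts off a shorter cycle that contains two consecutive edges of $L$. This cycle is not flat, and part 1 applies.

3. In a flat cycle consecutive arcs share an event, so it would be a cycle in the tree $\Gamma(q)$. The last assertion follows from part 1, since a loop gives a resonance. ∎

## 2. Words and Matchings

In this section there is no resonance. A partial matching is an injection from a subset of $\{1,\dots,s\}$ into $\{1,\dots,n\}$. There are $P(s,n)$ of them.

Let $q\in\mathcal T_n(a)$. At its least point the tight arcs form a forest containing a directed path from $0$ to every letter. Hence exactly one tight arc enters each $j\ne0$, and none enters $0$. If the head of the arc entering $j$ is $e_r$, match $j$ with $r$. If the head is late, leave $j$ unmatched. This defines a partial matching $\Phi(q)$.

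Counting regions by their lowest vertices is an idea familiar from Greene and Zaslavsky [GZ]. The point here is that the labels $\Phi(q)$ can be prescribed freely.

**Lemma 2.1.** *Let $\kappa:\{1,\dots,s\}\to\mathbb Z$ be injective. There is exactly one trajectory with a listing $(\eta_r)$ such that, for each $j\ne0$, the event $\eta_{\kappa(j)}$ has letter $j$ and is simultaneous with $\eta_{\kappa(j)-1}$. The listing is also unique.*

*Proof.* Number the events so that $\eta_{\kappa(j)}=(j,0)$ for $j\neq0$, and call these $s$ events *marked*. The function
$$U_x(t)=\sum_{j\in\mathcal A}\Big\lfloor\frac{t-x_j}{a_j}\Big\rfloor-\#\{j\ne0:\ x_j\le t\}$$
is nondecreasing in $t$ and increases by one at each unmarked event. So the numbers $\tau_\lambda(x)=\min\{t:U_x(t)\ge\lambda\}$, $\lambda\in\mathbb Z$, are the times of the unmarked events in order.

The positions $r$ outside the image of $\kappa$ are numbered consecutively by $r\mapsto r-\#\{i:\kappa(i)\le r\}$. The last such position before $\kappa(j)$ receives the number
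$$\lambda_j=\kappa(j)-\#\{i:\kappa(i)\le\kappa(j)\}.$$
Replacing $x_0$ by $x_0+a_0$ shifts the index of $\tau_\lambda$ by one. Hence there is exactly one numbering of the events of letter $0$ for which the unmarked position numbered $\lambda$ has time $\tau_\lambda(x)$ for all $\lambda$. After a translation of time, the required conditions become
$$x_0=0,\qquad x_j=\tau_{\lambda_j}(x)\quad(1\le j\le s).\tag{2.1}$$
Conversely, a solution of (2.1) gives a listing: order the unmarked events by time and insert the marked ones at their positions. It remains to prove that (2.1) has exactly one solution, and that its unmarked events have distinct times.

*Existence.* Each $\tau_\lambda$ is nondecreasing in every coordinate and commutes with translation of time. It is therefore 1-Lipschitz in the maximum norm. Moreover,
$$\tau_\lambda(x)=\Omega^{-1}\Big(\lambda+\sum_jv_jx_j\Big)+O(1).$$
Since $x_0=0$ and $v_0>0$, the right side of (2.1) maps $[-R,R]^s$ into itself for large $R$. Brouwer's theorem gives a solution.

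*Distinct times.* At a solution, choose for each $j\ne0$ an unmarked event $(\pi(j),k_j)$ simultaneous with $(j,0)$. Then
$$x_j=x_{\pi(j)}+k_ja_{\pi(j)},$$
and $k_j\ne0$ unless $\pi(j)=0$. A cycle of the map $\pi$ would give a resonance. So $\pi$ is the parent map of a tree rooted at $0$.

The time of an unmarked event of letter $i$ is an integer combination of the $a_h$ along the path from $0$ to $i$, and every $h\neq0$ on that path has a nonzero coefficient. By independence, the time determines the path, hence $i$, hence the event.

*Uniqueness.* Let $x\ne x'$ be solutions. We may suppose that $M=\max_j(x_j-x'_j)>0$. The maximum is not attained at $0$. So it is attained at some $j$ whose parent $i$, in the tree of $x$, does not attain it.

Put $y=x'+M(1,\dots,1)$. Then $y\ge x$, $y_i>x_i$, and $\tau_{\lambda_j}(y)=y_j=x_j$. In $x$ there is exactly one unmarked event at time $x_j$, and its letter is $i$. Therefore $U_x(x_j)=\lambda_j$. In $y$ that event occurs strictly later and no event occurs earlier than it did in $x$. Hence $U_y(x_j)\le\lambda_j-1$, contradicting $\tau_{\lambda_j}(y)=x_j$. ∎

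**Proposition 2.2.** *The map $\Phi$ is a bijection.*

*Proof.* Extend a partial matching to an injection $\kappa$ by sending the unmatched letters, in increasing order, to $n+1,n+2,\dots$. Take the listing of Lemma 2.1, and let $q$ be the word read in $\eta_1,\dots,\eta_n$. After renumbering, the configuration lies in $\bar C(q,a)$. By Lemma 1.2 no directed cycle is tight, so $q\in\mathcal T_n(a)$ by Lemma 1.1.

A matched letter $j$ is entered by a tight arc with head $e_{\kappa(j)}$. For an unmatched letter $j$, the events $\eta_n,\dots,\eta_{\kappa(j)}$ are simultaneous, so the arc from $e_n$ to the late event of $j$ is tight. Following tight arcs backwards from any letter therefore leads to $0$. Thus the configuration is the least point, up to translation, and $\Phi(q)$ is the given matching. This proves surjectivity.

Conversely, take any $q\in\mathcal T_n(a)$ and list the events of its least point with $\eta_r=e_r$ for $1\le r\le n$. If a tight arc enters $e_1$, put its tail at position $0$. Put the late events of the unmatched letters, in increasing order of letters, at positions $n+1,n+2,\dots$. This listing satisfies Lemma 2.1 for the extension of $\Phi(q)$. Hence $\Phi(q)$ determines $q$. ∎

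## 3. Lost Words

Now let $a$ be arbitrary, and fix $n$. Only finitely many linear forms occur as total slacks of directed cycles for words of length $n$. Call $a'$ *admissible* if it has no resonance and each of these forms that is nonzero at $a$ has the same sign at $a'$. Every nonresonant vector sufficiently close to $a$ is admissible.

For admissible $a'$, Lemma 1.1 gives $\mathcal T_n(a)\subset\mathcal T_n(a')$. We call the words in the difference *lost*. By Proposition 2.2 their number is $\Delta_a(n)$, so $\Delta_a(n)\ge0$.

For a lost word $q$, the set $\bar C(q,a)$ is nonempty and some directed cycle has total slack zero at $a$. That cycle is tight at every point of $\bar C(q,a)$. By Lemma 1.2 it yields a loop.

We shall also need to produce lost words. Orient a loop $L$, and let $m$ be its resonance for this orientation. On the edge at time $t_r$, call the event of $j_r$ the *tail* and the event of $j_{r+1}$ the *head*. Keep the numbers of these events, but replace $(x,a)$ by any $(x',a')$. Then
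$$\sum_{\text{edges}}(\text{time of head}-\text{time of tail})=-m\cdot a'.\tag{3.1}$$
For nonresonant $a'$, exactly one of the two orientations makes this sum positive. We call it the *positive* orientation.

**Lemma 3.1.** *Suppose that a generic configuration with inverse velocities $a'$ puts every tail of $L$ before its head. Let $q$ be read in a window containing at least one event of each edge. Then $q\notin\mathcal T_n(a)$.*

*Proof.* The word $q$ determines the order of any two events of which at least one is in the window. A realization of $q$ with inverse velocities $a$ would make every term of (3.1) positive, although their sum is $-m\cdot a=0$. ∎

**Proposition 3.2.** *We have $\Delta_a(n)>0$ if and only if $w(L)\le n$ for some loop $L$.*

*Proof.* Let $q$ be lost, and let $L$ be the loop obtained from its tight cycle at some $x\in\bar C(q,a)$. Every arc has an inner endpoint, so there are inner events at $t^-$ and at $t^+$. All events strictly between these times are inner too. Hence $n\ge w(L)$.

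For the converse, choose $L$ of least weight, and with the fewest letters among such loops. Only two letters of $L$ have an event at $t^-$. Indeed, otherwise Lemma 1.2(2) gives a loop on fewer of these letters with times in $[t^-,t^+]$, and its weight is at most $w(L)$. The same holds at $t^+$. In particular, $L$ has exactly one edge at each extreme time.

Let $x$ carry $L$, and give every letter outside $L$ an event at $t^-$. Then $(t^-,t^+)$ contains exactly $w(L)-2$ events. Orient $L$ arbitrarily. By changing $x_j$ and $a_j$ we can move two chosen events of letter $j$ independently. For small $\varepsilon>0$, make the following moves:

- Move each head by $+\varepsilon$ and each tail by $-\varepsilon$.
- For each $j\notin L$, move its event at $t^-$ by $-2\varepsilon$, and its first event at or after $t^+$ by $+2\varepsilon$.

A further, much smaller perturbation gives a generic configuration with admissible inverse velocities $a'$.

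The head at $t^-$ now follows all other events that were at $t^-$. The tail at $t^+$ precedes all other events that were at $t^+$. The block from this head to this tail therefore has exactly $w(L)$ events, and it meets every edge. If $n\ge w(L)$, any window containing the block gives a lost word by Lemma 3.1. ∎

**Proposition 3.3.** *If $g=s+1\ge3$, then $\Delta_a(n)=\sum_L(n+1-w(L))_+$.*

*Proof.* Every loop $L$ contains all letters, so it determines a trajectory. By Lemma 1.2(2), the only coincidences of this trajectory are the edges of $L$. They consequently have distinct times. Give $L$ its positive orientation and list the events with each tail before its head. The block from the head at $t^-$ to the tail at $t^+$ has $w(L)$ events, so it lies in $(n+1-w(L))_+$ windows.

Let $q$ be read in such a window. The trajectory gives a point of $\bar C(q,a)$ whose tight arcs are exactly the directed cycle $L$. This cycle has total slack zero at $a$ and positive at $a'$. Every other directed cycle has positive total slack at $a$, hence at $a'$. So $q$ is lost. The tight cycle determines the point of $\bar C(q,a)$ up to translation, so $q$ determines both $L$ and the window.

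Conversely, let $q$ be lost. Its tight directed cycle yields a loop containing all letters, so the cycle is itself a loop, and is positively oriented. All coincidences are arcs of this cycle. Thus $e_1,\dots,e_n$ is a window of the listing just described. The head at $t^-$ is inner, since otherwise its tail would be $e_n$ and we would have $t^-\ge t^+$. Similarly the tail at $t^+$ is inner. So the window contains the block. ∎

## 4. Counting the Lost Words

For $S\subset\mathcal A$, let $\operatorname{rk}S$ be the dimension over $\mathbb Q$ of the span of $\{a_j:j\in S\}$, and put $\Omega_S=\sum_{j\in S}v_j$. Let $\Lambda_S$ be the lattice of integer relations supported in $S$. It has rank $|S|-\operatorname{rk}S$. Put $\theta=n/\Omega$.

Until Proposition 4.4 we assume that $g\ge4$, or that $g=3$ and only one triple is dependent. Two letters then coincide at most once on a trajectory. So $K(x)$ is a simple graph, and a trajectory has $O(1)$ coincidences and $O(1)$ listings up to shift.

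For an interval $I$, let $K_I$ be the graph on $\mathcal A$ of coincidences with times in $I$. Call a trajectory *singular on $I$* if $K_I$ is connected and contains a loop.

**Lemma 4.1.** *The number of trajectories that are singular on some interval $I$ of length at most $\theta+O(1)$ is $O(n^{s+2-g})$. If $K_I$ is also required to have more than one cycle, the number is $O(n^{s+1-g})$.*

*Proof.* Choose a loop $L$ in $K_I$ with the fewest letters, and let $S$ be its set of letters. Then $\operatorname{rk}S\ge g-1$. For given $S$ there are $O(n^{|S|-\operatorname{rk}S})$ choices of $L$.

The trajectory is recovered by attaching the remaining letters one at a time along edges of $K_I$. There are $O(n)$ choices for each letter. The total is $O(n^{s+1-\operatorname{rk}S})$. This proves the first assertion, and also the second when $\operatorname{rk}S\ge g$.

Suppose that $\operatorname{rk}S=g-1$ and that $K_I$ has another cycle. By Lemma 1.2(2), $L$ has no chord in $K_I$. Contracting $L$ to a vertex thus leaves a connected multigraph with no edge from a vertex to itself, and with a cycle $Q$. If $Q$ avoids the contracted vertex, first attach the letters of a shortest path from $L$ to $Q$.

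In either case we can next attach, all at once, a path of $u\ge1$ new letters joined at both ends to letters already placed. Since $K_I$ is simple, the path and its attaching letters involve at least three distinct letters. Their rank is at least three. For $g\ge4$ this is immediate. For $g=3$ it holds because $S$ is the only dependent triple, while the path has a letter outside $S$.

This attachment is specified by $u+2$ integers of size $O(n)$. Two of them choose the events on the attaching letters, and $u$ give the steps along the new letters. They satisfy a linear equation whose coefficients span a $\mathbb Q$-space of dimension at least three. So there are $O(n^{u-1})$ choices instead of $O(n^u)$, which saves the required factor $n$. ∎

A *frame* $F$ is a trajectory together with a connected spanning subgraph of its coincidence graph that has exactly one cycle, this cycle being a loop. Let $D(F)$ be the diameter of the set of times of its edges. Each trajectory has $O(1)$ frames.

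**Lemma 4.2.** *We have*
$$\Delta_a(n)=\sum_F\big(n-\Omega D(F)\big)_++O(n^{s+2-g}).$$

*Proof.* Consider pairs consisting of a trajectory and the closed time interval $I$ spanned by one of its windows, such that the trajectory is singular on $I$. Call such a pair *clean* if $K_I$ has exactly one cycle and there is no coincidence at either end of $I$.

A trajectory belongs to $O(n)$ pairs, and only $O(1)$ of these have a coincidence at an end. By Lemma 4.1, there are $O(n^{s+2-g})$ pairs that are not clean.

Assign to a lost word its least point and the interval spanned by its inner events. The tight arcs connect all letters and yield a loop, so this is one of our pairs. Each pair comes from $O(1)$ words.

We claim that a clean pair comes from exactly one lost word. No three events in $I$ are simultaneous, since they would give a second, flat cycle. So the orderings of the $n$ events in $I$ correspond to the orientations of $K_I$. For the resulting word, the tight arcs are precisely the oriented edges of $K_I$.

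As in Proposition 3.3, the word is lost exactly when the cycle is directed and positively oriented. By Lemma 1.1, the configuration is its least point exactly when all letters can be reached from $0$. Once the cycle is directed, this forces the orientation of every other edge: the path from $0$ to the cycle points towards the cycle, and all remaining edges point away from that path and the cycle. This proves the claim.

Thus $\Delta_a(n)$ is the number of clean pairs, up to $O(n^{s+2-g})$. For a frame $F$, the number of window intervals containing all its edge times is $(n-\Omega D(F))_++O(1)$. It is zero unless $D(F)\le\theta+O(1)$, and by Lemma 4.1 only $O(n^{s+2-g})$ frames satisfy this bound. Each clean pair is counted by exactly one frame, and every other pair by $O(1)$ frames. The lemma follows. ∎

Let $\sigma=(j_1,\dots,j_c)$ be one of the $(|S|-1)!$ cyclic orders on $S$. For $m\in\Lambda_S\otimes\mathbb R$, let $D_\sigma(m)$ be the diameter of the set of partial sums of
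$$m_{j_1}a_{j_1}+\dots+m_{j_c}a_{j_c}=0 .$$
This is a norm on $\Lambda_S\otimes\mathbb R$. Let $dm$ be the Lebesgue measure on that space for which $\Lambda_S$ has covolume one.

**Proposition 4.3.** *We have*
$$\Delta_a(n)=\delta(a)n^{s+3-g}+O(n^{s+2-g}),\tag{4.1}$$
*where*
$$\delta(a)=\sum_{\substack{|S|\ge g\\ \operatorname{rk}S=g-1}}\frac{\Omega_S}{2\Omega}\sum_\sigma\int_{\Lambda_S\otimes\mathbb R}\big(1-\Omega D_\sigma(m)\big)_+\,dm>0.\tag{4.2}$$

*Proof.* The number $(n-\Omega D(F))_+$ is $\Omega$ times the measure of the set of $t$ for which $[t,t+\theta]$ contains all edge times of $F$. Fix the loop $L$ of the frame, with letter set $S$, and fix $t$ such that this interval contains the times of $L$.

The rest of the frame consists of a forest rooted at $S$, with parent map $\pi$, and of a choice, for each $j\notin S$, of an event of $\pi(j)$ in the interval. Choosing parents before children, we have $v_{\pi(j)}\theta+O(1)$ possibilities for each $j$. Cayley's weighted tree formula, applied with $S$ merged into one vertex, states that
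$$\sum_\pi\prod_{j\notin S}v_{\pi(j)}=\Omega_S\,\Omega^{s-|S|}.$$
So there are $(\Omega_S/\Omega)n^{s+1-|S|}+O(n^{s-|S|})$ completions. Integrating over $t$ and using Lemma 4.2, we obtain
$$\Delta_a(n)=\sum_L\frac{\Omega_S}{\Omega}\,n^{s+1-|S|}\big(n-\Omega D(L)\big)_++O(n^{s+2-g}).$$
Here we used that $O(n^{|S|-\operatorname{rk}S})$ loops on $S$ have $D(L)\le\theta$. The same bound shows that the sets with $\operatorname{rk}S\ge g$ contribute only to the error term.

Let $\operatorname{rk}S=g-1$ and $|S|\ge g$. Each loop on $S$ corresponds to two pairs $(\sigma,m)$, one for each orientation, where $m\in\Lambda_S$ has no zero coordinate in $S$. Every $g$-element subset of $S$ is the support of a resonance, so no coordinate in $S$ vanishes identically on $\Lambda_S$. The vectors with a zero coordinate therefore lie in sublattices of smaller rank, and including them changes only the error term.

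Finally, comparison of a Riemann sum with the integral of a compactly supported Lipschitz function gives
$$\sum_{m\in\Lambda_S}\big(n-\Omega D_\sigma(m)\big)_+=n^{|S|-g+2}\int(1-\Omega D_\sigma(m))_+\,dm+O(n^{|S|-g+1}).$$
This proves (4.1). Each term of (4.2) is positive, and the support of a shortest resonance supplies at least one term. ∎

We now drop the assumption made at the start of this section.

**Proposition 4.4.** *If $g\le3$, then $\Delta_a(n)\ge c_0n^s$ for some $c_0>0$ and all large $n$.*

*Proof.* Fix a resonance $m$ with support $S$ of size $g$, a cyclic order on $S$, and a letter $i\in S$. Let $L_k$ be the loop of $km$. If $g=2$, take $k=1$. If $g=3$, allow every $k\ge1$ with $D(L_k)\le\theta/6$.

Choose an admissible $a'$ so close to $a$ that all counts below are uniform. Construct trajectories with inverse velocities $a'$ as follows.

- Keep the event numbers of $L_k$ and make its first $g-1$ edges exact coincidences. The two events of the last edge then have different times, by (3.1).
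- Make each letter outside $S$ coincide with an event of $i$ within time $\theta/6$ of the first edge.
- Cut the trajectory between two distinct event times, so that the next $n$ events, in any listing, contain all the events just mentioned.

The last step can be done in at least $2n/3-O(1)$ ways. Altogether the number of choices is at least a positive constant times
$$n^{g-2}\cdot n^{s+1-g}\cdot n=n^s .$$

Number the events of each letter starting from the cut. Different choices give configurations $x'$ that are different modulo translation. Indeed, two letters coincide at most once for $a'$, so $k$ and the attachments can be read from the trajectory. The numbering determines the cut.

The $g-1$ exact edges form a path. We can therefore perturb $x'$ to a generic configuration in which they are oriented along the loop in the same sense as the last edge. The $n$ events after the cut give a word $q$, which is lost by Lemma 3.1.

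The unperturbed point $x'$ lies in $\bar C(q,a')$, and its tight arcs connect all letters. So it is a vertex of this polyhedron modulo translation. The polyhedron is defined by at most $s(s+1)$ inequalities of the form $x_j-x_h\ge\text{const}$, so its number of vertices is bounded in terms of $s$. Each lost word thus arises from boundedly many choices. ∎

## 5. Proof of the Main Theorem and Consequences

Part 1 is Proposition 2.2. Part 2 follows from the opening paragraphs of Section 3 and Proposition 3.2. Part 3 is Proposition 3.3. Part 4 follows from Propositions 4.3 and 4.4 and the bound $\Delta_a(n)\le P(s,n)=O(n^s)$. ∎

**Corollary 5.1.** *Let $s\ge2$. The equality $p_a(n)=P(s,n)$ holds for all $n$ if and only if all the $a_j$ are independent over $\mathbb Q$. The relation $p_a(n)\sim n^s$ holds if and only if every three of them are independent.*

**Corollary 5.2.** *Suppose all resonances are integer multiples of one vector $m$, with support $S$ of size $g\ge3$. Then*
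$$p_a(n)=P(s,n)-\frac{\Omega_S}{2\Omega^2}\Big(\sum_\sigma\frac1{D_\sigma(m)}\Big)n^{s+3-g}+O(n^{s+2-g}).$$

*Proof.* Only $S$ contributes to (4.2), and each integral equals $1/(\Omega D_\sigma(m))$. ∎

**Example 5.3.** Let $s=2$, and let the direction be minimal and resonant. After relabelling, $m_0a_0=m_1a_1+m_2a_2=D$ for positive integers $m_j$ with greatest common divisor one. For each $k\ge1$ there are two loops, both of weight $1+\sum_j\lfloor kDv_j\rfloor$. Hence
$$p_a(n)=n^2+n+1-2\sum_{k\ge1}\Big(n-\sum_{j=0}^2\lfloor kDv_j\rfloor\Big)_+ .$$
The leading coefficient is $1-1/(\Omega D)$, in agreement with [Be2]. The analysis of second differences in that paper essentially contains this case of part 3.

**Example 5.4.** Let $s=3$. Choose algebraically independent numbers $a_1<a_2<a_0$ close to $1$, and put $a_3=a_0+a_1-a_2$. Every three of the $a_j$ are independent over $\mathbb Q$. The direction is minimal, because the rational functions $1/X$, $1/Y$, $1/Z$, $1/(X+Y-Z)$ have distinct poles and are therefore linearly independent.

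Here $g=4$. The two loops of the primitive resonance whose steps alternate in sign have weight $6$. Every other loop has more than four events strictly between its extreme times, and so has larger weight. Consequently every trajectory in this direction has
$$p_a(6)=227,\qquad\text{whereas}\qquad P(3,6)=229 .$$

The failure of the formula can also be checked by hand. If the word $021130$ occurs at times $t_1<\dots<t_6$, then $a_2>t_6-t_2$ and $a_3>t_5-t_1$. Hence
$$a_2+a_3>(t_6-t_1)+(t_4-t_3)=a_0+a_1,$$
so the word does not occur for $a$. It does occur after $a_3$ is slightly increased. To see this, choose $a_0-a_2<u<\min(a_0,a_3)-a_1$ and small $\varepsilon>0$, and take the times
$$0,\quad u,\quad u+\varepsilon,\quad u+\varepsilon+a_1,\quad u+2\varepsilon+a_1,\quad a_0 .$$
All words of length $6$ occurring for $a$ persist under a small perturbation. So Baryshnikov's theorem, applied to a nearby nonresonant vector, already gives $p_a(6)<229$.

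## 6. Concluding Remarks

**(6.1)** Transposing a partial matching exchanges $s$ and $n$. Proposition 2.2 thus gives a bijection between the words of length $n$ in any nonresonant direction in $\mathbb R^{s+1}$ and the words of length $s$ in any nonresonant direction in $\mathbb R^{n+1}$. This answers the question raised in (6.1) of [Ba].

**(6.2)** The definition of weight gives $|w(L)-2-\Omega D(L)|\le s+1$. Only finitely many loops therefore matter for a given $n$. The first length at which Baryshnikov's formula fails is $\Omega\min_LD(L)$, up to an error depending only on $s$.

**(6.3)** If $g=2$, or if $g=3$ and several triples are dependent, part 2 still gives the exact range of validity of the formula. In these cases we have determined the order of $\Delta_a(n)$ but not its leading coefficient. In a nonminimal direction our statements concern the whole thesaurus, and a single trajectory may contain fewer words.
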